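\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newcommand{\ad}{{\sf ad}}
\newcommand{\mad}{{\sf mad}}
\newcommand{\cost}{{\sf cost}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\textsc{Tree Containment Above MAD}}

\title{Tree Containment above the Erd\H{o}s--S\'os Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Erd\H{o}s--S\'os theorem, proved in 2026, a graph $G$ of maximum average degree $\mad(G)$ contains every tree with fewer than $\mad(G)+2$ vertices. We give a deterministic $2^{\Oh(k^5)}\cdot n^{\Oh(1)}$-time algorithm that decides whether a connected $n$-vertex graph $G$ contains a given tree $T$ with at most $\mad(G)+k$ vertices. It applies whenever the minimum degree of $G$ is at least $ck^5$ times the size of the largest ball of radius two in $T$. A condition of this form is unavoidable: the problem is W[2]-hard if $ck^5$ is replaced by any constant, and NP-hard for $k=5$ if radius two is replaced by radius one. The algorithm rests on a stability version of the Erd\H{o}s--S\'os theorem with additive error $\Oh(k)$.
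\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai~\cite{EG} proved that average degree greater than $t-2$ forces a path on $t$ vertices. Erd\H{o}s and S\'os conjectured in the early 1960s that it forces every tree on $t$ vertices. A proof was found in 2026 by GPT-6 Astra; see~\cite{AB} and the expositions~\cite{Fre,RiS,Wood}.

\begin{theorem}[Erd\H{o}s--S\'os theorem~\cite{AB}]\label{thm:ES}
For $t\ge2$, a graph of average degree greater than $t-2$ contains every tree on $t$ vertices.
\end{theorem}

We ask how hard it is to decide containment of a tree that is $k$ vertices too large for this guarantee. Write $\ad(G)$, $\delta(G)$ and $\Delta(G)$ for the average, minimum and maximum degree of $G$, and $\mad(G)$ for the largest average degree of a subgraph of $G$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\prob\\[2pt]
\emph{Input:} An $n$-vertex graph $G$, an integer $k\ge1$, and a tree $T$ on $t\le\mad(G)+k$ vertices.\\
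\emph{Task:} Determine whether $T$ is isomorphic to a subgraph of $G$.}}
\end{center}

Fomin, Golovach, Sagunov and Simonov proved that two special cases are fixed-parameter tractable (FPT) in $k$: when $T$ is a path and $G$ is connected~\cite{FGSSeg}, and when $t\le\delta(G)+k$~\cite{FGSStree}. We show that the complexity of the general problem depends on how $\delta(G)$ compares with
\[
\Lambda(T)=\max_{x\in V(T)}\bigl|\{y\in V(T):\operatorname{dist}_T(x,y)\le2\}\bigr|.
\]
Note that $\Delta(T)<\Lambda(T)\le\Delta(T)^2+1$.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that \prob{} can be solved deterministically in time $2^{\Oh(k^5)}\cdot n^{\Oh(1)}$ when $G$ is connected and $\delta(G)\ge ck^5\Lambda(T)$. If $G$ contains $T$, then a copy can be found within the same expected time.
\end{theorem}

The required minimum degree does not grow with the size of the tree. For trees of bounded degree it is $\Oh(k^5)$, however large $\mad(G)$ is. At the other end, $T$ may have vertices of degree $\Omega(t/k^5)$ when $\delta(G)=\Omega(t)$. This is the situation in graphs with $\ad(G)=\mad(G)$, for which we need no further assumption on $G$.

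\begin{corollary}\label{cor:balanced}
For every fixed $\alpha>0$, \prob{} can be solved in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$ when $\ad(G)=\mad(G)$ and $\Lambda(T)\le t^{1-\alpha}$.
\end{corollary}

Most of our work goes into the following structural theorem. It says that, for a long way above the Erd\H{o}s--S\'os bound, only one kind of obstruction occurs. Here $k$ may be as large as a constant fraction of $t$.

\begin{theorem}\label{thm:structure}
There is a constant $c$ with the following property. Let $k\ge1$, let $T$ be a tree on $t$ vertices, and let $G$ be a connected graph with at least $t$ vertices, $\mad(G)\ge t-k$ and $\delta(G)\ge ck\Lambda(T)$. If $G$ does not contain $T$, then $G$ has a vertex cover of size at most $t/2+ck$, and both color classes of $T$ have at least $t/2-ck$ vertices.
\end{theorem}

The proof of Theorem~\ref{thm:ES} counts permutations and does not exhibit the tree. Our first step is a small change to that proof which makes it constructive for all graphs and all trees.

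\begin{theorem}\label{thm:constructive}
Given a graph $G$ and a tree $T$ on $t<\mad(G)+2$ vertices, a copy of $T$ in $G$ can be found in expected polynomial time.
\end{theorem}

Finally, we prove that the factor in front of $\Lambda(T)$ in Theorem~\ref{thm:main} has to grow with $k$, and that $\Lambda(T)$ cannot be replaced by any power of $\Delta(T)$ below the square.

\begin{theorem}\label{thm:lower}
On connected graphs, \prob{} is
\begin{itemize}
\item[(a)] {\rm W[2]}-hard parameterized by $k$, even if $t\le\ad(G)+k$ and $\delta(G)\ge0.8n\ge\beta\Lambda(T)$, for any fixed $\beta$;
\item[(b)] {\rm NP}-complete for $k=5$, even if $\delta(G)\ge t/10\ge\Delta(T)^2/40$.
\end{itemize}
\end{theorem}

Thus the theorem of~\cite{FGSStree}, which holds for all trees, does not extend without restriction from minimum degree to average degree, unless ${\rm FPT}={\rm W[2]}$.

\medskip\noindent\textbf{Comparison with the previous work.}
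The closest algorithmic papers are~\cite{FGSSeg} and~\cite{FGSStree}. From~\cite{FGSSeg} we take the overall plan: locate an almost complete or almost complete bipartite subgraph, reroute a solution through it, and find the small remainder by color coding. There the dense subgraph comes from cycle-enlargement results related to Dirac's theorem~\cite{FGSSdirac}, which are not available for trees. The algorithm of~\cite{FGSStree} is randomized and uses that all but $k$ vertices of $T$ can be embedded greedily. Under an average degree condition this fails, even for $k=0$. Theorem~\ref{thm:main} does not contain either result, as~\cite{FGSSeg} allows vertices of small degree in $G$ and~\cite{FGSStree} allows large $\Lambda(T)$. By Theorem~\ref{thm:lower}, their unrestricted common generalization is intractable.

On the extremal side, Riordan and Scott~\cite{RiS} determined the $T$-free graphs of average degree exactly $t-2$. Almost complete and almost complete bipartite subgraphs, and the idea of sending part of the tree out of them, appear in the earlier work on the conjecture. That work concerns trees of bounded degree or dense host graphs; see Besomi, Pavez-Sign\'e and Stein~\cite{BPS}, Pokrovskiy~\cite{Pok}, and Reed and Stein~\cite{RSdense,RSext}. We find these subgraphs in a different way, by measuring the loss in the permutation-counting proof. This needs no regularity lemma and works for sparse hosts and unbounded degrees. The inequalities~\eqref{eq:merge} and~\eqref{eq:first} below are order-preserving forms of the two steps of that proof, and their proofs are not ours.

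\section{Overview of the proof of the main result}

We start in a densest subgraph $H$ of $G$, of average degree $d\ge t-k$.

\medskip\noindent\textbf{Random orders.}
Order $V(H)$ at random and look for a copy of $T$ whose vertices appear in postorder. Dynamic programming finds such a copy if there is one. The proof of Theorem~\ref{thm:ES} bounds the failure probability by $(t-1)/d$, and we keep track of a nonnegative term that it discards at each vertex of $T$. If these terms add up to $k/d$, then $H$ contains $T$. Otherwise we show that the ends of a random walk of length two in $H$ are almost always adjacent, or have nearly the same neighborhood, unless one of them has very large degree (Section~\ref{sec:order}).

\medskip\noindent\textbf{The dense subgraph.}
This local property says that $H$ looks like a complete multipartite graph around a typical vertex. Most such graphs contain $T$. The exceptions are a \emph{near-clique} with about $t$ vertices and a \emph{core}, which is an almost complete bipartite graph with one side of size $t/2-\Oh(k)$ (Section~\ref{sec:dense}). A near-clique always yields $T$: either enough vertices are well attached to it, or a subtree of $T$ can be embedded outside it (Section~\ref{sec:clique}).

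\medskip\noindent\textbf{Rerouting.}
Around a core the answer can be negative. The question is whether $T$ can save $\Oh(k)$ vertices on the small side by using vertices and edges that do not belong to the bipartite structure. We show that $\Oh(k^5)$ vertices of any embedding already achieve the required saving, and that such a partial embedding can be completed. Color coding finds it (Section~\ref{sec:core}).

\section{Preliminaries}\label{sec:prelim}

An \emph{embedding} is an injective map that sends edges to edges. We write $|S|$ for the number of vertices of a tree $S$. If $S$ is rooted, $S_x$ is the subtree formed by $x$ and its descendants. To embed \emph{greedily} means to proceed from the root downwards, placing each vertex on an unused neighbor of the image of its parent. A vertex whose parent has been postponed is placed without this constraint.

\begin{proposition}[\cite{GGT}]
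An induced subgraph $H$ with $\ad(H)=\mad(G)$ can be computed in polynomial time.
\end{proposition}

\begin{proposition}[\cite{AYZ,NSS}]\label{prop:cc}
In time $2^{\Oh(s)}n^{\Oh(1)}$ one can construct a family of maps from an $n$-set to $\{1,\dots,s\}$ such that every subset of size at most $s$ is mapped injectively by one of them. A given tree on $s$ vertices can be found in an $n$-vertex graph, if it is present, within the same time bound.
\end{proposition}

\begin{observation}\label{obs:densest}
If $\ad(H)=\mad(H)=d$, then every $U\subseteq V(H)$ spans at most $d|U|/2$ edges and is incident with at least $d|U|/2$ edges. In particular, $\delta(H)\ge d/2$.
\end{observation}

The second bound is the first one applied to $V(H)\setminus U$. A \emph{bundle at $x$} is a subtree of $T$ consisting of $x$ and some components of $T-x$, called its \emph{branches}. Throughout, $X$ and $Y$ are the color classes of $T$, with $|X|\le|Y|$.

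\begin{observation}\label{obs:tree}
Let $T$ be a tree on $t\ge2$ vertices.
\begin{itemize}
\item[(a)] For $2\le s\le t$, there is a bundle with at least $s$ and at most $2s$ vertices.
\item[(b)] If all balls of radius $\rho$ have at most $b$ vertices, then every $U\subseteq V(T)$ contains at least $|U|/b$ vertices at pairwise distance greater than $2\rho$.
\item[(c)] At least $t/2$ vertices have degree at most two. Also $|X|\ge(t-1)/\Delta(T)$, and at most $|X|$ vertices of $Y$ are not leaves.
\end{itemize}
\end{observation}

\begin{proof}
Root $T$. For (a), take a deepest $x$ with $|T_x|\ge s$ and add the subtrees of its children one by one. For (b), repeatedly select a deepest vertex $x$ of $U$ and discard the vertices of $U$ within distance $2\rho$ of it. They all lie within distance $\rho$ of the $\rho$-th ancestor of $x$, or of the root if there is no such ancestor. Part (c) follows by summing degrees over $V(T)$, over $X$ and over $Y$.
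\end{proof}

\noindent\textbf{Standing assumptions.}
Fix constants $1\gg\eta\gg\gamma\gg\eps\gg1/C\gg1/c$, each sufficiently small in terms of the previous ones, with $C$ an integer. Except in running times, $\Oh$ and $\Omega$ hide absolute constants that do not depend on these. Put $\Delta=\Delta(T)$, $\Lambda=\Lambda(T)$ and $\delta=\delta(G)$. From Lemma~\ref{lem:append} to the end of Section~\ref{sec:core}, we assume that $G$ is connected, $n\ge t$, $\delta\ge ck\Lambda$, and $H$ is an induced subgraph with
\[
t-k\le d=\ad(H)=\mad(G)\le t-2.
\]
Then $t\ge\delta\ge ck\Lambda>ck\Delta$ and $\delta(H)\ge(t-k)/2$.

Fix a bundle $T^*$ at a vertex $x^*$ with $t/100\le|T^*|\le t/50$, and root $T$ at $x^*$. We call $T$ \emph{leafy} if $T^*-x^*$ contains at least $t/10^5$ leaves of $T$, and \emph{thin} otherwise. A \emph{thread} is a path on $15$ vertices of $T^*-x^*$, all of degree two in $T$. If $T^*-x^*$ contains $\ell$ leaves, then at most $2\ell$ of its vertices have degree other than two, and the remaining ones form at most $2\ell$ paths. So a thin tree has at least $(t/100-1-30\ell)/15\ge t/2000$ disjoint threads. We fix such a family.

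\section{Embedding Trees Along a Random Order}\label{sec:order}

In Lemmas~\ref{lem:count} and~\ref{lem:early}, $H$ is an arbitrary graph. Let $V=V(H)$. A \emph{word} is a sequence of distinct vertices. All trees in this section are rooted, and the children of each vertex are ordered with the leaves last. For a word $W$ that avoids $u$, we say that $S$ \emph{fits} $(u,W)$ if some embedding of $S$ maps the root to $u$ and the other vertices, read in postorder, to a subsequence of $W$.

Let $S^+$ be $S$ with a new root attached above the old one. Let $S_1\oplus S_2$ be obtained by identifying the two roots, with the children from $S_1$ first. The following facts are immediate.
\begin{itemize}
\item $S^+$ fits $(u,W)$ if and only if $W=W_1vW_2$, where $v\in N(u)$ and $S$ fits $(v,W_1)$.
\item $S_1\oplus S_2$ fits $(u,W)$ if and only if $W=W_1W_2$, where each $S_i$ fits $(u,W_i)$.
\item Inserting letters never destroys a fit. Appending non-neighbors of $u$ never creates a fit at $u$.
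\end{itemize}
The first two give a polynomial-time dynamic program over the intervals of $W$ that tests for a fit and returns the embedding.

Give a word $W$ the weight $\omega(W)=(|V|-2-|W|)!/(|V|-1)!$. For distinct $u,v\notin W$, this is the probability that a uniformly random ordering of $V-u$ begins with $Wv$. Hence $\omega$ is a probability distribution on the words avoiding $u$ and $v$. On these words, define
\begin{align*}
f_{uv}(S)&=\omega\{W: S\text{ does not fit }(u,W)\},\\
\beta_{uv}(S)&=\omega\{W: S\text{ fits }(v,W)\text{ and }S^+\text{ does not fit }(u,W)\},\\
\sigma_{uv}(S)&=\omega\{W: S\text{ does not fit }(v,W)\text{ and }S^+\text{ fits }(u,W)\}.
\end{align*}
Let $f(S)$ and $\sigma(S)$ be the averages over all ordered pairs of adjacent vertices.

\begin{lemma}\label{lem:count}
If $H$ has an edge, then $f(S)\le(|S|-1)/\ad(H)-\sum_x\sigma(S_x)$, where $x$ ranges over the non-root vertices of $S$.
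\end{lemma}

\begin{proof}
For all distinct $u$ and $v$,
\begin{equation}\label{eq:merge}
f_{uv}(S_1\oplus S_2)\le f_{uv}(S_1)+f_{uv}(S_2).
\end{equation}
Indeed, take an ordering $WvW'$ of $V-u$ such that $S_1$ fits $(u,W)$ and $S_1\oplus S_2$ does not. Write $W=W_1W_2$, where $W_1$ is the shortest prefix that $S_1$ fits, and map the ordering to $W_2vW_1W'$. The tree $S_2$ does not fit $(u,W_2)$. The map is injective, because $W_1$ is the shortest prefix of the part after $v$ that $S_1$ fits.

Next, for every $u$,
\begin{equation}\label{eq:first}
\sum_{v\in N(u)}\beta_{uv}(S)\le1,
\end{equation}
because an ordering of $V-u$ is counted for $v$ only if $v$ ends the shortest prefix that $S^+$ fits. By definition, $f_{uv}(S^+)=f_{vu}(S)+\beta_{uv}(S)-\sigma_{uv}(S)$. Averaging gives $f(S^+)\le f(S)+1/\ad(H)-\sigma(S)$. Together with~\eqref{eq:merge}, this proves the lemma by induction.
\end{proof}

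\begin{proof}[Proof of Theorem~\ref{thm:constructive}]
Assume $t\ge2$ and let $H$ be a densest subgraph. Root $T$ at a leaf, so that $T=S^+$. Choose a random ordered edge $(u,v)$ and a random word $W$ avoiding $u$ and $v$ according to $\omega$. By Lemma~\ref{lem:count}, $S$ fits $(u,W)$ with probability at least $1-(t-2)/\ad(H)\ge1/(2|E(H)|)$. In that case $v$ completes a copy of $T$. Repeat until this happens.
\end{proof}

It is convenient to let vertices \emph{arrive} at independent uniform times in $[0,1]$. For a vertex $u$ that does not take part, $S$ \emph{fits at $u$} at a given time if it fits $(u,W)$, where $W$ lists the arrivals so far. Given the history up to a stopping time $\rho$, the remaining arrival times are independent and uniform in $(\rho,1]$.

\begin{lemma}\label{lem:early}
Suppose $\delta(H)>|S|$ and let all vertices except $u$ arrive. Let $g_H(S,u)$ be the probability that $S$ does not fit at $u$ at an independent uniformly random time. Then $g_H(S,u)\le(|S|-1)/(\delta(H)-|S|)$.
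\end{lemma}

\begin{proof}
We have $f_{uv}(S)=g_{H-v}(S,u)$. Adding an isolated vertex $v$ to $H$ and using~\eqref{eq:merge} shows that $g_H$ is subadditive under $\oplus$. Also $g_H(S^+,u)\le f_{uv}(S^+)\le g_{H-u}(S,v)+\beta_{uv}(S)$ for every $v\in N(u)$. By~\eqref{eq:first}, $g_H(S^+,u)\le1/\delta(H)+\max_vg_{H-u}(S,v)$. The bound follows by induction on $|S|$.
\end{proof}

From now on the standing assumptions apply. For a path $z$ in $H$ with at most seven vertices, the \emph{process outside $z$} is the arrival process of $V\setminus V(z)$. Lemma~\ref{lem:early} and Markov's inequality give the following for this process and any $u\in V(z)$:
\begin{equation}\label{eq:early}
\text{if $|S|\le t/50$, then $S$ fits at $u$ by time $1/4$ with probability at least $4/5$.}
\end{equation}

A \emph{random walk} $z_0z_1\cdots$ starts with a uniformly random ordered edge of $H$ and continues to uniformly random neighbors. Its subwalks and their reversals are again random walks. Call a vertex \emph{low} if its degree in $H$ is at most $20t$. Let $S^{(j)}$ be the result of applying $^+$ to $S$ $j$ times. For $r\in\{1,3\}$, a word $W$ avoiding a path $z_0\cdots z_{r+1}$ is an \emph{$S$-witness} for this path if
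\begin{itemize}
\item $z_0$ is low and $z_i\notin N(z_0)$ for $2\le i\le r$, and
\item $S$ fits $(z_{r+1},W)$, but $S^{(r-1)}$ does not fit $(z_0,Wz_{r+1})$.
\end{itemize}
A walk that is not a path has no witnesses.

\begin{lemma}\label{lem:append}
The expected weight of the $S$-witnesses for a random walk $z_0\cdots z_{r+1}$ is at most $50^r\sigma(S^{(r-1)})$.
\end{lemma}

\begin{proof}
Let $R_i=N(z_0)\cup N(z_i)\cup\{z_0,\dots,z_{r+1}\}$. If $z_0$ is low, then $|R_i|\le50\deg(z_i)$. Extend a witness $W$ in all possible ways to a word
\[
W'=W\,z_{r+1}W_r\,z_rW_{r-1}\cdots z_2W_1,\qquad\text{where $W_i$ avoids $R_i$.}
\]
Then $S^{(r)}$ fits $(z_1,W')$. Only non-neighbors of $z_0$ follow $z_{r+1}$, so $S^{(r-1)}$ does not fit $(z_0,W')$. Thus $W'$ is counted by $\sigma_{z_1z_0}(S^{(r-1)})$. Moreover, $z_0$, $z_1$ and $W'$ determine the walk and $W$: the vertex $z_2$ is the last neighbor of $z_1$ in $W'$, and for $i\ge2$ the vertex $z_{i+1}$ is the last neighbor of $z_i$ before $z_i$.

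For a fixed prefix $U$, the sum of $\omega(Uz_{i+1}W_i)$ over all $W_i$ is the probability that a random ordering of $V-z_0$ begins with $Uz_{i+1}$ and that $z_1$ is the next element of $R_i$ in it. This is at least $\omega(U)/|R_i|$. So the extensions of $W$ have total weight at least $50^{-r}\omega(W)\prod_{i=1}^r\deg(z_i)^{-1}$. The product is the probability of the walk given $z_0z_1$.
\end{proof}

We use the lemma through the following remark. Suppose $z_0\cdots z_{r+1}$ is a subpath of a path $z$ with at most seven vertices. In the process outside $z$, the expected time within $[0,3/4]$ during which the current word is a witness is at most $4^5$ times the weight of the witnesses. Indeed, $\omega$ is the distribution of the word of $V\setminus\{z_0,z_1\}$ at a uniformly random time, and with probability at least $4^{-5}$ the other vertices of $z$ arrive after time $3/4$.

Put $K=Ck$ if $T$ is leafy and $K=\eps t$ if $T$ is thin. In both cases $K\le\eps t$. A \emph{twin} of $u$ is a vertex $w\notin N_H(u)$ with $|N_H(w)\triangle N_H(u)|\le K$; in particular, $u$ is its own twin. Let $M(u)$ be the set of neighbors and twins of $u$ in $H$. A walk $z_0z_1z_2$ is \emph{bad} if $z_0$ and $z_2$ are low and $z_2\notin M(z_0)$. This is invariant under reversal.

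\begin{lemma}\label{lem:twins}
If a random walk $z_0z_1z_2$ is bad with probability greater than $\eps^4$, then $f(T)\le1-1/d$. In particular, $H$ contains $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, it suffices to show $\sum_{x\ne x^*}\sigma(T_x)\ge k/d$.

\medskip\noindent\textbf{Case 1.} $T$ is leafy. Let $x$ be a vertex of $T^*-x^*$ with $s\ge1$ leaf children. Put $S=T_x$, and let $S^\circ$ be $S$ without these leaves. Fix a bad walk and name its ends $u,u'$ so that $N(u')\setminus N(u)$ contains a set $Z$ of size $\lceil K/2\rceil$. In the process outside the walk, let $\tau$ and $\tau'$ be the first times when $S$ fits at $u$ and at $u'$. Let $\rho$ be the first time when $S^\circ$ fits at both. Note that $\tau$ is the time of the $s$-th arrival from $N(u)$ after $S^\circ$ first fits at $u$, and similarly for $\tau'$. We claim that
\begin{equation}\label{eq:notie}
\Pr[\tau\ne\tau'\text{ and }\tau\le1/4]=\Omega(sK/t).
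\end{equation}

Let $E$ be the event that $\tau,\rho\le1/4$ and at least half of $Z$ arrives after $\rho$. By~\eqref{eq:early} and Chebyshev's inequality, $\Pr[E]\ge1/2$. Put $\lambda=s/(500t)$. Split $E$ into $E_1$, where $\tau<\rho+\lambda$, and $E_2$, where $\tau\ge\rho+\lambda$.

If $E_1$ holds and $\tau=\tau'$, then $s$ vertices of $N(u)\cup N(u')$ arrive in $(\rho,\rho+\lambda)$. Given $\rho\le1/4$, the expected number of such arrivals is at most $40t\cdot\frac43\lambda<s/8$. So if $\Pr[E_1]\ge1/4$, the probability in~\eqref{eq:notie} is at least $1/8$. This suffices, as $sK\le t$.

Otherwise $\Pr[E_2]\ge1/4$. Condition on the history up to $\rho$ and on all arrival times outside $Z$. This determines $\tau$ and whether $E_2$ holds. On $E_2$, the number of vertices of $Z$ arriving in $(\rho,\tau)$ is binomial, with at least $K/4$ trials and success probability between $\lambda$ and $1/4$. At most one value of this number gives $\tau'=\tau$. Such a binomial variable differs from any given value with probability $\Omega(\min\{1,K\lambda\})=\Omega(sK/t)$. This proves~\eqref{eq:notie}.

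In the event of~\eqref{eq:notie}, $S$ fits at exactly one of $u,u'$ at time $\min\{\tau,\tau'\}$. Given this situation at a time at most $1/4$, no neighbor of the other vertex arrives in the next $1/(100t)$ time units with probability at least $1/2$. During this period the current word is an $S$-witness for the walk or its reversal, since $u$ and $u'$ are not adjacent. Lemma~\ref{lem:append} gives $\sigma(T_x)=\Omega(\eps^4sK/t^2)$. The numbers $s$ add up to at least $t/10^5-\Delta$. Hence $\sum_x\sigma(T_x)=\Omega(\eps^4Ck/t)\ge k/d$.

\medskip\noindent\textbf{Case 2.} $T$ is thin. By symmetry, with probability at least $\eps^4/2$ the walk $z_0z_1z_2$ is bad and $|N(z_2)\setminus N(z_0)|\ge\eps t/2$. So with probability at least $\eps^5/80$ it is bad and $z_3\notin N(z_0)$. Call $z=z_0\cdots z_6$ \emph{doubly bad} if it is a path and both $z_0z_1z_2z_3$ and $z_6z_5z_4z_3$ have this last property. Given $z_3$, the two halves are independent and identically distributed. By the Cauchy--Schwarz inequality, a random walk is doubly bad with probability at least $(\eps^5/80)^2-\Oh(1/t)=\Omega(\eps^{10})$.

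Let $S_0,\dots,S_3$ be the subtrees of $T$ rooted at the four lowest vertices of a thread, so $S_{j+1}=S_j^+$. Fix a doubly bad $z$. In the process outside $z$, let $\rho$ be the first time when one of $S_0,\dots,S_3$ fits at one of $z_0,z_2,z_4,z_6$. Let $j$ be the largest index for which this happens at time $\rho$. By~\eqref{eq:early}, $\rho\le1/4$ with probability at least $4/5$. We bound this probability from above, on average over $z$.

Suppose $j\ge2$. Let $S_j$ fit at $q\in\{z_0,z_2,z_4,z_6\}$, and let $Ww$ be the word at time $\rho$. Then $w\in N(q)$ and $S_{j-1}$ fits $(w,W)$, while $S_{j-2}$ does not fit $(q,W)$. So $W$ is counted by $\sigma_{wq}(S_{j-2})$. The process begins with $Ww$ by time $1/4$ with probability at most $(4/3)^6\omega(W)$. Since $q$ has at most $20t$ neighbors, the probability over the walk and the process that $z$ is doubly bad, $\rho\le1/4$ and $j\ge2$ is $\Oh(t)\cdot(\sigma(S_0)+\sigma(S_1))$.

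Suppose $j\le1$ and $\rho\le1/4$. With probability at least $1/2$, no neighbor of $z_0,z_2,z_4,z_6$ arrives in the next $1/(400t)$ time units. Let $W$ be a word from this period. After reversing $z$ if necessary, $S_j$ fits $(z_4,W)$ or $(z_6,W)$. If it does not fit $(z_4,W)$, then $W$ is an $S_j$-witness for $z_4z_5z_6$. If it does, then $W$ is an $S_j$-witness for $z_0\cdots z_4$. Indeed, by the choice of $j$, the tree $S_{j+2}$ does not fit $(z_0,W)$ and $S_{j+1}$ does not fit $(z_4,W)$, so $S_{j+2}$ does not fit $(z_0,Wz_4)$. By Lemma~\ref{lem:append}, this case has probability $\Oh(t)\cdot\sum_{i\le3}\sigma(S_i)$.

Therefore $\sum_{i\le3}\sigma(S_i)=\Omega(\eps^{10}/t)$. Summing over the threads gives $\sum_x\sigma(T_x)=\Omega(\eps^{10})\ge k/d$.
\end{proof}

\section{Finding a Dense Subgraph}\label{sec:dense}

In this section all neighborhoods are taken in $H$. We look for one of two structures.

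\begin{definition}
A \emph{near-clique} is a set $M\subseteq V(H)$ with $|M|\le(1+2\eta)t$ and $\ad(H[M])\ge(1-\eta)t$. A \emph{core} is a pair $(A,B)$ of disjoint vertex sets such that $|A|\ge t/2-Ck$, $|B|\ge2t$, and every vertex of $B$ has at most $Ck$ non-neighbors in $A$.
\end{definition}

We first deal with two special configurations of twins.

\begin{lemma}\label{lem:many}
If some vertex $u$ has at least $4t$ twins, then $H$ contains $T$ or a core.
\end{lemma}

\begin{proof}
Let $P$ be a set of exactly $4t$ twins of $u$. If $T$ is leafy, then $(N(u),P)$ is a core. So let $T$ be thin, and put $\alpha=\sqrt\eps$. Let $A_0$ consist of the vertices of $N(u)$ with at most $\alpha|P|$ non-neighbors in $P$. Double counting gives $|N(u)\setminus A_0|\le\alpha t$. Hence $|A_0|\ge(1/2-2\alpha)t$, and each vertex of $P$ has at most $\eps t$ non-neighbors in $A_0$ and at most $2\alpha t$ neighbors outside $A_0$. If $|X|\le|A_0|-\eps t$, we embed $T$ greedily with $X$ in $A_0$ and $Y$ in $P$. Otherwise both color classes have at most $|A_0|+5\alpha t$ vertices.

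Let $B_0$ be the set of vertices outside $A_0$ with at least $t/8$ neighbors in $A_0$. Let $A'$ be the set of vertices outside $A_0$ with at least $t/8$ neighbors in $B_0$. Put $B_1=B_0\setminus A'$, so that $P\subseteq B_1$, and $O=V(H)\setminus(A_0\cup A'\cup B_1)$. Let $\nu$ be the size of a maximum matching in $H[B_1]$.

\begin{claim}\label{cl:threads}
$H$ contains $T$ in each of the following cases.
\begin{itemize}
\item[(a)] $|X|-|A_0|\le|A'|+\lfloor\nu/2\rfloor$.
\item[(b)] A bundle $T_0\subseteq T^*$ at $x^*$ can be embedded with $x^*$ in $P$ and its other vertices in $O$, and $|X'|-g-|A_0|\le|A'|$. Here $X'$ is the color class not containing $x^*$, and $g=|X'\cap V(T_0)|$.
\end{itemize}
\end{claim}

\begin{proof}
In (a), put $X'=X$ and $g=0$, and let $T_0$ be empty. Let $j=\max\{0,|X'|-g-|A_0|\}\le5\alpha t$. A \emph{saver} is a path of length $2i\in\{4,8\}$ with both ends in $A_0$ and exactly $i$ vertices in $A_0$. A vertex $z\in A'$ gives a saver of type $A_0B_0\,z\,B_0A_0$. Two matching edges give one of type $A_0B_1B_1A_0PA_0B_1B_1A_0$. As $j$ is much smaller than $t/8$, we can build $j$ disjoint savers greedily, avoiding the image of $T_0$. If $j>0$, then $g\le5\alpha t$, so at least $j$ threads lie outside $T_0$.

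In each thread outside $T_0$, take a subpath of length $12$ with ends in $X'$ and postpone its inner vertices. Embed the rest of $T$ greedily with $X'$ in $A_0$ and the other class in $P$, avoiding the savers. This is possible because every thread has at least five vertices of $X'$ that are postponed or lie in $T_0$, and $|X'|-t/400+4j\le|A_0|-\eps t$.

Finally, fill in the postponed subpaths. Use one saver in each of $j$ of them, and arbitrary unused vertices of $A_0$ for the other positions in $X'$. Link consecutive vertices of $A_0$ through unused common neighbors in $P$, of which there are more than $t$. In total we use $|X'|-g-j\le|A_0|$ vertices of $A_0$.
\end{proof}

Assume (a) fails. Put $A=A_0\cup A'$ and $D=t/2-|A|$. Then $0<D\le2\alpha t$, $\nu<2D+1$, and both color classes have fewer than $|A|+2D$ vertices. Also $|A'|\le2\alpha t$, so each vertex of $O$ has at least $t/5$ neighbors in $O$. The graph $H[B_1]$ has at most $2\nu\cdot t/8$ edges. Hence there is a set $B\subseteq P$ of $2t$ vertices, each with at most $\nu/4\le D/2+1/4$ neighbors in $B_1$. Suppose $w\in B$ has $m_w$ non-neighbors in $A$ and $r_w$ neighbors in $O$. From $\deg(w)\ge|A|+D-k/2$ we get
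\[
r_w\ge m_w+D/2-k.
\]
If $r_w=0$ for all $w\in B$, then $D\le2k$ and $m_w\le k$, so $(A,B)$ is a core. Otherwise take $w$ with $r=r_w\ge1$; then $D\le4kr$. Let $T_0$ consist of $x^*$ and the $r$ branches of $T^*$ with most vertices in $X'$, or all branches if there are fewer. Since the threads contain at least $t/300$ vertices of $X'$, we have $g\ge\min\{1,r/\Delta\}\cdot t/300\ge2D$. Map $x^*$ to $w$, embed the branches greedily in $O$, and apply Claim~\ref{cl:threads}(b).
\end{proof}

\begin{lemma}\label{lem:two}
Let $T$ be leafy with $|X|<\eta t/10$. Let $P_0,P_1$ be disjoint sets and let $A_i\supseteq P_i$ satisfy $(1-10\eta)t\le|P_i|\le|A_i|\le(1+10\eta)t$. If $|N(w)\triangle A_{1-i}|\le K$ for both $i$ and all $w\in P_i$, then $H$ contains $T$.
\end{lemma}

\begin{proof}
Redefine $A_i$ as the set of vertices with at least $|P_{1-i}|/10$ neighbors in $P_{1-i}$. By double counting, this changes $A_i$ in at most $10K$ vertices. Now $P_i\subseteq A_i$, $P_{1-i}\cap A_i=\emptyset$, and each vertex of $P_{1-i}$ has at most $11K$ non-neighbors in $A_i$. Since $|A_{1-i}\setminus P_{1-i}|\le21\eta t$,
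\begin{equation}\label{eq:avoid}
\text{every vertex outside $A_i$ has at least $t/3$ neighbors outside $A_{1-i}$.}
\end{equation}

Suppose a bundle $T_0\subseteq T^*$ at $x^*$ is embedded with $x^*$ in $A_j$. Assign side $j$ to the color class of $x^*$ and side $1-j$ to the other class. Let $i$ be the side of $Y$. Postpone the leaves in $Y$ that are outside $T_0$ and not adjacent to $x^*$. Embed all other remaining vertices greedily in $P_0$ or $P_1$ according to their sides. By Observation~\ref{obs:tree}(c), fewer than $t/40$ vertices are used so far. The postponed leaves can then be placed greedily in $A_i$, provided that
\begin{equation}\label{eq:room}
\text{the completed embedding uses at most $|A_i|-11K$ vertices of $A_i$.}
\end{equation}

We have $|Y|\le t-(t-1)/\Delta\le t-ck+1$. So if $|A_i|\ge t-ck/2$ for some $i$, we satisfy~\eqref{eq:room} by taking $T_0=\{x^*\}$ and placing $x^*$ in the set $P_j$ that gives $Y$ side $i$.

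Otherwise let $D=t-\min_i|A_i|$, so $ck/2<D\le10\eta t$. We claim that for some $j$, some $z\in A_j$ has $r\ge D/10$ neighbors outside $A_{1-j}$. A vertex of $A_0\cap A_1$ has this property. If the sets are disjoint and the claim fails, then $U=A_0\cup A_1$ has at most $2t-D$ vertices. It is incident with at most $|U|^2/4+|U|D/10\le|U|(t/2-3D/20)$ edges, contradicting Observation~\ref{obs:densest}.

Let the \emph{excess} of a branch of $T^*$ be its number of vertices in $Y$ minus its number in $X$. The total excess is at least $t/101$. Form $T_0$ from the $r$ branches of largest excess, or from all branches if there are fewer. Their excess is at least $\min\{1,r/\Delta\}\cdot t/101\ge2D$. Map $x^*$ to $z$. By~\eqref{eq:avoid}, we can embed the branches so that every vertex of side $\ell$ avoids $A_\ell$, for both $\ell$. The completed embedding then uses at most $|Y|-2D+1\le|A_i|-11K$ vertices of $A_i$, as required.
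\end{proof}

\begin{lemma}\label{lem:dense}
In deterministic polynomial time we can conclude that $H$ contains $T$, or find a near-clique, or find a core.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:twins} and~\ref{lem:many}, we may assume that a random walk $z_0z_1z_2$ is bad with probability at most $\eps^4$ and that every vertex has fewer than $4t$ twins.

Condition on $z_1$ not being low. By Observation~\ref{obs:densest}, each of the events ``$z_0$ is not low'', ``$z_2$ is not low'' and ``$z_0z_2$ is an edge'' has probability at most $1/20$. Also $z_2$ is a twin of $z_0$ with probability at most $1/5$. So the walk is bad with conditional probability at least $1/2$. It follows that $z_1$ is low with probability at least $1-2\eps^4$, and hence $\Pr[z_2\notin M(z_0)]\le5\eps^4$.

Call $u$ \emph{good} if $\Pr[z_2\notin M(u)\mid z_0=u]\le\eps^2$. With probability at least $1-15\eps^2$, the vertex $z_0$ and at least half of its neighbors are good. The mean of $1/\deg(z_0)$ is $1/d\ge1/t$, and all degrees exceed $t/3$. So $\deg(z_0)\le(1+\eps)t$ with probability at least $\eps/4$. Fix a vertex $u$ with all these properties. Let $A=N(u)$, let $P$ be the set of twins of $u$, and let $M=A\cup P$. Write $|A|=at$ and $|P|=pt$, so $0.49\le a\le1+\eps$ and $p<4$.

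As $u$ is good, all but $\eps|A|$ vertices of $A$ have $\Oh(\eps t)$ neighbors outside $M$. So do all vertices of $P$. Applying Observation~\ref{obs:densest} to the set of these vertices gives $\ad(H[M])\ge(1-\Oh(\eps))t$. If $p\le\eta$, then $M$ is a near-clique. We show that $H$ contains $T$ when $p>\eta$.

The set $P$ spans $\Oh(\eps t^2)$ edges, so $a^2t^2\ge2|E(H[A])|\ge(a+p-2ap-\Oh(\eps))t^2$. Since $a^2+2ap=(a+p)^2-p^2=2a(a+p)-a^2$, this yields
\begin{equation}\label{eq:ap}
a+p\ge1+\eta^2/6,\qquad a\ge0.52,\qquad \frac{\ad(H[A])}{t}\ge1+\frac pa-2p-\Oh(\eps)\ge1-p-\Oh(\eps).
\end{equation}

Put $q=K/(\sqrt\eps\,t)\le\sqrt\eps$. Let $A^\circ$ consist of the vertices of $A$ with at most $q|P|$ non-neighbors in $P$. Then $|A\setminus A^\circ|\le\sqrt\eps\,t$. Call a vertex of $T$ \emph{usable} if its degree is at most $\gamma/(4q)$. If $T$ is leafy, all vertices are usable. If $T$ is thin, all but $\gamma t$ are, including those of degree two. Wherever the neighbors of a usable vertex are placed in $A^\circ$, they have at least $(p-\gamma)t$ common neighbors in $P$.

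\begin{claim}\label{cl:join}
Let $p'\le p$ satisfy $|A^\circ|\ge(1-p'+3\gamma)t$ and $\ad(H[A^\circ])\ge(1-p'-\gamma)t$. Suppose $T$ has an independent set $I$ of $\lfloor(p'-2\gamma)t\rfloor$ usable vertices such that $T-I$ has at least $4\gamma t$ isolated vertices. Then $H$ contains $T$.
\end{claim}

\begin{proof}
The non-isolated vertices of $T-I$ form a forest with at most $\ad(H[A^\circ])$ vertices. Embed it in $H[A^\circ]$ by Theorem~\ref{thm:constructive}. Place the isolated vertices anywhere in the rest of $A^\circ$, and then place $I$ in $P$ one vertex at a time.
\end{proof}

By~\eqref{eq:ap}, the two conditions on $p'$ hold for $p'=p$. They also hold for $p'=1-\eta$ if $p>1-\eta$ and $\ad(H[A])\ge\eta t$. There are four cases.

\medskip\noindent\textbf{Case 1.} $|Y|\le(p-\gamma)t$. Embed $T$ greedily with $X$ in $A^\circ$ and $Y$ in $P$, using $a\ge0.52$.

\medskip\noindent\textbf{Case 2.} $|Y|>(p-\gamma)t$ and $|X|\ge\eta t/10$. Choose a set $J$ of $\lceil4\gamma t\rceil$ vertices of $X$ that have degree at most $20/\eta$ and only usable neighbors. If $T$ is leafy, half of $X$ qualifies. If $T$ is thin, take $J$ from the threads. Since $|N_T(J)|\le100\gamma t/\eta$, we can extend $N_T(J)$ to a set $I\subseteq Y$ as in Claim~\ref{cl:join}, with $p'=p$.

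\medskip\noindent\textbf{Case 3.} $|X|<\eta t/10$, and $p\le1-\eta$ or $\ad(H[A])\ge\eta t$. Here $T$ is leafy, as the threads of a thin tree contain more vertices of $X$. Let $p'=\min\{p,1-\eta\}$. Choose $X_1\subseteq X$ with $\eta t/4\le|N_T(X_1)|\le\eta t/2$. By Observation~\ref{obs:tree}(c), $N_T(X_1)$ contains at least $4\gamma t$ leaves. Extend $X_1$ by vertices of $Y\setminus N_T(X_1)$ to a set $I$ as in Claim~\ref{cl:join}.

\medskip\noindent\textbf{Case 4.} $|X|<\eta t/10$, $1-\eta<p<1+\gamma$ and $\ad(H[A])<\eta t$. Again $T$ is leafy, and~\eqref{eq:ap} gives $a\ge1-3\eta$. At least half of $A$ is good, and at least three quarters of $A$ have at most $4\eta t$ neighbors in $A$. So some $v\in A^\circ$ has both properties and has $\Oh(\eps t)$ neighbors outside $M$. Then $\deg(v)\le(1+6\eta)t$, and $P_0=P\cap N(v)$ has at least $(1-2\eta)t$ vertices. Walks from $v$ through $P_0$ show that $\eps^2\ge(|A\setminus M(v)|-K)/(4t)$. Hence the set $P_1$ of twins of $v$ in $A$ has at least $(1-8\eta)t$ vertices. Apply Lemma~\ref{lem:two} with $A_0=N(v)$ and $A_1=A$.

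\medskip
All sets and walk probabilities that determine the outcome, here and in Lemma~\ref{lem:many}, can be computed in polynomial time.
\end{proof}

\section{Embedding Trees Around a Near-Clique}\label{sec:clique}

\begin{lemma}\label{lem:clique}
If $H$ has a near-clique $M$, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of vertices of $H$ with at least $t/5$ neighbors in $M$. It contains all but $4\eta t$ vertices of $M$. If $|Q|>(1+10\eta)t$, we \emph{truncate} $Q$ to $\lfloor(1+10\eta)t\rfloor$ vertices by discarding vertices outside $M$. Put $N=|Q|\ge(1-5\eta)t$. The \emph{non-degree} of $v\in Q$ is $|Q\setminus N(v)|$. Let $h$ be the average non-degree. Since $|Q\setminus M|\le15\eta t$, we have $h\le40\eta t$. Also $\delta(G[Q])\ge t/6$.

Let $L=10^5$. Let $Q_1\subseteq Q_2$ be the sets of vertices of non-degree at most $Lh$ and at most $t/L$, respectively. Then $|Q\setminus Q_1|\le N/L$ and $|Q\setminus Q_2|\le2Lh$. Consequently,
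\begin{equation}\label{eq:common}
\text{any two vertices of $Q_2$ have more than $t-t/2000$ common neighbors in $Q_1$.}
\end{equation}

\begin{claim}\label{cl:span}
$G$ contains $T$ if (a) $N\ge t+\lfloor h/(10k)\rfloor$, or (b) $h<k$, $0<t-N<k$, and there are $t-N$ vertices outside $Q$ with at least $\delta/2$ neighbors in $Q$ each.
\end{claim}

\begin{proof}
In case (b) we first cover the outside vertices. By Observation~\ref{obs:tree}, there are $t-N$ vertices of degree at most two outside $T^*$, at distance at least three from $x^*$ and at least five from each other. Map them to the outside vertices, and map their neighbors into $Q_2$. Every other vertex of $T$ now has at most one embedded neighbor, and the vertices of $T^*$ have none.

At least half of the vertices of $T^*-x^*$ have at most one child. Take a set $I^*$ of at least $t/700$ of them whose depths are congruent modulo $3$. Partition $I^*$ into \emph{groups} of siblings. We embed $T^*$ from the root downwards, treating each group and the children of its members immediately after the parent of the group. All vertices of $T^*$ outside $I^*$ go to $Q_1$.

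We postpone the first groups, until their union $I$ has at least $t/2000$ vertices. At that point all neighbors of $I$ are embedded in $Q_1$. Say that $x\in I$ \emph{accepts} $w\in Q$ if $w$ is adjacent to the images of all neighbors of $x$. Each $x$ accepts all but $2Lh$ vertices. So the set $Z$ of vertices accepted by fewer than half of $I$ has size at most $4Lh$.

The later groups are used to cover $Z$. Let $y$ be the parent of such a group, and let $Z'$ be the unused part of $Z$. The parent of $y$ is in $Q_1$, by the condition on depths. So all but $t/40$ vertices of $Q$ are available for $y$. Each vertex of $Z'$ is adjacent to at least $t/8$ of them. Hence we can place $y$ on a vertex adjacent to at least $|Z'|/16$ vertices of $Z'$. Place the members of the group on these vertices as long as possible, and the others in $Q_1$. Their children can be placed in $Q_1$ because $\delta(G[Q])\ge t/6$.

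Each later group either lies entirely in $Z$ or reduces $|Z'|$ by a factor of at least $16/15$. The groups of the first kind contain at most $4Lh$ vertices in total. So there are at least $t/(2000\Delta)\ge ck/2000$ groups of the second kind, and in the end
\[
|Z'|\le4Lh\,(15/16)^{ck/2000}\le h/(10k).
\]

Embed the rest of $T-I$ greedily in $Q_1$, using~\eqref{eq:common}. In both cases (a) and (b), at least $|I|$ vertices of $Q\setminus Z$ remain unused. Take exactly $|I|$ of them. The bipartite acceptance graph between $I$ and these vertices has minimum degree at least $|I|/2$. By Hall's theorem it has a perfect matching, which completes the embedding.
\end{proof}

\begin{claim}\label{cl:escape}
Let $T_0$ be a bundle at $x$ with $t-N+2Lh+1\le|T_0|\le t/50$. Suppose $T_0$ is embedded so that the image of $x$ has at least $\Delta$ neighbors in $Q_2$ and all other images lie outside $Q$. Then $G$ contains $T$.
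\end{claim}

\begin{proof}
Place the remaining neighbors of $x$ in $Q_2$. Postpone an independent set $I$ of at least $t/5$ vertices of degree at most two, outside $T_0$ and at distance at least three from $x$. Embed the rest greedily in $Q_1$, starting from $x$ and using~\eqref{eq:common}. Each vertex of $I$ has at least $N-2Lh$ suitable images in $Q$, and the whole tree needs at most $N-2Lh$ vertices of $Q$. So $I$ can be placed one vertex at a time.
\end{proof}

If $Q$ was truncated, Claim~\ref{cl:span}(a) applies. Otherwise every vertex of $H-Q$ has at least $t/4$ neighbors in $H-Q$. Let $z\in Q$ have the largest number $r$ of neighbors in $H-Q$. Observation~\ref{obs:densest} gives $N-h\ge t-k-2r$. If Claim~\ref{cl:span}(a) does not apply, then $N<t+h/10$, and so $h\le2(k+2r)$.

Suppose $r\ge1$. Map $x^*$ to $z$ and embed the $r$ largest branches of $T^*$, or all if there are fewer, greedily in $H-Q$. They have at least $\min\{t,ckr\}/101$ vertices. On the other hand, $t-N+2Lh$ is both $\Oh(\eta t)$ and $\Oh(kr)$. So Claim~\ref{cl:escape} applies.

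Suppose $r=0$. Then $\lfloor h/(10k)\rfloor=0$, so $N<t$, which gives $h<k$ and $t-N<k$. Let $E$ be the set of vertices of $G-Q$ with at least $\delta/2$ neighbors in $Q$. By Claim~\ref{cl:span}(b), we may assume $|E|<t-N$. As $G$ is connected and $n\ge t$, some edge $zw$ has $z\in Q\cup E$ and $w\notin Q\cup E$. The graph $G-(Q\cup E)$ has minimum degree at least $\delta/3$. Take a deepest $y$ with $|T_y|\ge3Lk$; then $|T_y|\le3Lk\Delta+1$. Embed $T_y$ greedily in $G-(Q\cup E)$ with $y$ at $w$, map the parent of $y$ to $z$, and apply Claim~\ref{cl:escape}.
\end{proof}

\section{Rerouting Trees to a Core}\label{sec:core}

Let $(A,B)$ be a core. From here on, neighborhoods are taken in $G$. For $v\in A$, let $q_v$ be the fraction of $B$ not adjacent to $v$, so $\sum_vq_v\le Ck$. Delete from $A$ the vertices with $q_v>1/10$, and then arbitrary vertices until $|A|\le t/2$. With $\kappa=22Ck$, we still have $|A|\ge(t-\kappa)/2$.

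Let $B^*\supseteq B$ be the set of vertices outside $A$ with at least $\delta/3$ neighbors in $A$. Let $A'$ be the set of vertices outside $A\cup B^*$ with at least $\delta/3$ neighbors in $B^*$. Put $O=V(G)\setminus(A\cup A'\cup B^*)$. For $S\subseteq V(T)$, let $\partial S$ be the set of vertices of $S$ with a neighbor outside $S$.

\begin{definition}
A \emph{seed} consists of a set $S\subseteq V(T)$, an embedding $\psi$ of $T[S]$ in $G$, and a red--blue coloring of $V(T)$ such that:
\begin{itemize}
\item[(S1)] every edge of $T$ with an end outside $S$ has ends of different colors;
\item[(S2)] $\psi$ maps the red vertices of $\partial S$ to $A\cup A'$ and the blue ones to $B^*$;
\item[(S3)] if a path of length at least two in $T$ meets $S$ exactly in its two ends, then it has at least two red inner vertices.
\end{itemize}
Its \emph{cost} is $|\psi(S)\cap A|$ plus the number of red vertices outside $S$.
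\end{definition}

By (S1), condition (S3) is automatic for paths of length at least five.

\begin{lemma}\label{lem:extend}
If there is a seed of cost at most $|A|$ with $|S|+|\partial S|\Lambda\le\delta/10$, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Call $v\in A$ \emph{heavy} if $q_v>1/(10\Delta)$, and \emph{light} otherwise. At most $10Ck\Delta\le\delta/20$ vertices are heavy.

Let $S'$ consist of $S$, its neighbors outside $S$, and the neighbors of the blue ones among those. Then $|S'|\le\delta/10$. By (S3), if we add the new vertices in order of distance from $S$, each has exactly one neighbor added before it. So we can extend $\psi$ greedily to $S'$, placing blue vertices in $B^*$ and red vertices on light vertices of $A$. Afterwards all vertices of $\partial S'$ are red and lie on light vertices.

Next we place the set $U$ of remaining red vertices in $A$, where the cost condition leaves enough room. If the unused light vertices suffice, use only them. Otherwise $|U|\ge t/4$, so at least $t/7$ vertices of $U$ have degree less than $20$. Assign the required heavy vertices to such vertices one at a time. The \emph{load} of a vertex of $T$ is the sum of $q_v$ over the heavy vertices $v$ assigned to its neighbors in this step. We always choose a vertex whose neighbors all have load at most $1/10$. The total load is at most $20Ck$, so this excludes at most $200Ck\Delta$ vertices, and a choice exists. Place the rest of $U$ on light vertices.

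For each remaining blue vertex, the values $q_v$ at the images of its neighbors add up to at most $3/10$. These images therefore have at least $t$ common neighbors in $B$, and we finish one vertex at a time.
\end{proof}

\begin{lemma}\label{lem:cover}
$G$ contains $T$ unless all of the following hold: (i) $|A|<|X|\le|Y|\le|A|+\kappa$; (ii) $|A'|<\kappa$; (iii) $G[B^*]$ has no matching of size $2\kappa$; (iv) $O=\emptyset$.
\end{lemma}

\begin{proof}
For the first condition that fails, we give a seed of cost at most $|A|$ with $|S|+|\partial S|\Lambda=\Oh(\kappa\Lambda)$, and apply Lemma~\ref{lem:extend}. If $|X|\le|A|$, take $S=\emptyset$ and color $X$ red. Otherwise (i) holds. It then suffices to find a seed that costs at least $\kappa$ less than the number of red vertices in one of the two proper colorings of $T$.

If (ii) fails, color $X$ red. Choose $\kappa$ vertices of $X$ at pairwise distance at least five, by Observation~\ref{obs:tree}(b), and map them to $A'$.

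Suppose (iii) fails. If $T$ is leafy, choose $\kappa$ leaves from one color class at pairwise distance at least five, and hence at least six. Color that class red, but recolor these leaves blue. Map their edges to matching edges. If $T$ is thin, start from a proper coloring. In each of $\kappa$ threads, replace the color pattern $rbrbrbrbr$ by $rbbrbrbbr$, and map the two blue edges to matching edges. In both cases (S3) holds and we save $\kappa$.

Suppose (iv) fails. By (ii), $G[O]$ has minimum degree at least $\delta/4$. Take an edge $zw$ with $w\in O$ and $z\notin O$. Let $m(x)$ be the number of vertices of $T_x$ at even distance from $x$ if $z\in B^*$, and at odd distance if $z\in A\cup A'$. Choose a deepest $x$ with $m(x)\ge\kappa$. Apart from $x$ and its children, each vertex of $T_x$ is counted by $m(x')<\kappa$ for a child or grandchild $x'$ of $x$. Hence $|T_x|\le\kappa\Lambda$, and $x$ has a parent $y$. Map $y$ to $z$ and $x$ to $w$, and embed $T_x$ greedily in $O$. Let $S=V(T_x)\cup\{y\}$, and color $T$ properly so that (S2) holds at $y$. Then $T_x$ contains $m(x)\ge\kappa$ red vertices, none of which contributes to the cost.
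\end{proof}

\begin{lemma}\label{lem:small}
If (i) and (iv) of Lemma~\ref{lem:cover} hold and $G$ contains $T$, then there is a seed of cost at most $|A|$ with $|S|\le90\kappa^5$.
\end{lemma}

\begin{proof}
Fix an embedding $\varphi$ of $T$. The \emph{true color} of a vertex $v$ is red if $\varphi(v)\in A\cup A'$ and blue if $\varphi(v)\in B^*$. The \emph{phase} of $v$ is the proper coloring of $T$ that gives $v$ its true color. Every subtree $R$ of $T$ defines a seed: restrict $\varphi$ to $R$, give $R$ its true colors, and extend the coloring properly along all other edges. Let $\cost(R)$ be its cost. Then $\cost(T)\le|A|$, and $\cost(\{y\})\le|A|+\kappa$ for every vertex $y$. Choose a minimal subtree $R$ with $\cost(R)\le|A|$. We may assume $|R|\ge3$.

Let $y$ be a non-leaf of $R$. For each component $R_i$ of $R-y$, define its \emph{gain} as $g_i=\cost(\{y\})-\cost(R_i\cup\{y\})$. Different components of $T-y$ contribute to the cost independently, so $\cost(R)=\cost(\{y\})-\sum_ig_i$. By minimality, deleting any $R_i$ raises the cost above $|A|$. Hence $g_i\ge1$ and $\sum_{j\ne i}g_j<\kappa$ for every $i$. It follows that $\Delta(R)\le\kappa$ and that all gains lie in $\{1,\dots,\kappa\}$.

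\medskip\noindent\textbf{Case 1.} $R$ has at least $4\kappa^4$ leaves. Balls of radius three in $R$ have at most $2\kappa^3$ vertices. By Observation~\ref{obs:tree}(b), $R$ has $2\kappa$ leaves at pairwise distance at least seven. Keep $\kappa$ of them whose neighbors in $R$ have the same phase. Let $S$ consist of these leaves and their neighbors in $R$, embedded by $\varphi$. Color $T$ by the common phase. Then, for each chosen leaf $x$ with neighbor $y$, recolor the component of $T-xy$ containing $x$ by the phase of $x$. This gives a seed. The recolored components are disjoint and each leaf has gain at least one, so the cost is at most $(|A|+\kappa)-\kappa$.

\medskip\noindent\textbf{Case 2.} $R$ has fewer than $4\kappa^4$ leaves. Then at most $8\kappa^4$ vertices have degree other than two in $R$, and the other vertices form at most $8\kappa^4$ paths. Let $v_1\cdots v_m$ be one of these paths. The \emph{forward part} at $v_i$ is the component of $R-v_i$ in the direction of increasing indices. Label $v_i$ by its phase and the gain of its forward part. There are at most $2\kappa$ labels.

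Suppose $v_i$ and $v_j$ have the same label and $j\ge i+5$. Remove $v_{i+1},\dots,v_{j-1}$ from the seed. Recolor them, and the parts of $T-V(R)$ attached to them, by the common phase. The result is a seed, and its cost has not increased. Indeed, deleting the whole forward part at $v_i$ raises the cost by the common gain, and restoring $v_j$ with its forward part lowers the cost by at least as much. Such operations on disjoint subpaths affect disjoint sets of vertices, so they can be combined.

Scan the path from $v_1$. At $v_i$, find the last vertex $v_j$ with the same label. Apply the operation if $j\ge i+5$, and continue from $v_{j+1}$. Each label is treated at most once, and at most five vertices are kept for it. So at most $10\kappa$ vertices of each path remain, and $|S|\le8\kappa^4+80\kappa^5\le90\kappa^5$.
\end{proof}

\begin{lemma}\label{lem:dp}
A seed of minimum cost among those with $|S|\le s$ can be found in time $2^{\Oh(s)}\cdot n^{\Oh(1)}$.
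\end{lemma}

\begin{proof}
Go through the labelings $V(G)\to\{1,\dots,s\}$ from Proposition~\ref{prop:cc}, and look for seeds whose images have distinct labels. Distinct labels guarantee that $\psi$ is injective and $|S|\le s$. We use dynamic programming over $T$, attaching children one at a time. For a vertex $x$ and the part of $T_x$ processed so far, the table stores the minimum cost for each choice of
\begin{itemize}
\item the color of $x$, whether $x\in S$, and if so the image $\psi(x)$;
\item the set of labels used;
\item the value $\mu(x)\in\{0,1,2\}$: the least number of red vertices outside $S$ on a downward path from $x$ to $S$, capped at $2$, and equal to $2$ if there is no such path.
\end{itemize}
When a child $y$ is attached to $x$, we check that the label sets are disjoint, that $\psi(x)\psi(y)$ is an edge if $x,y\in S$, and that (S1) and (S2) hold for the edge $xy$. For (S3), we require $\mu(x)+\mu(y)\ge2$ unless both $x$ and $y$ are in $S$. The new entries are determined by the old ones, and there are $2^{\Oh(s)}n^{\Oh(1)}$ transitions.
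\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\mad(G)>t-2$, then $G$ contains $T$. Otherwise the standing assumptions hold. If $G$ does not contain $T$, then Lemmas~\ref{lem:dense} and~\ref{lem:clique} give a core, and (i)--(iv) of Lemma~\ref{lem:cover} hold. The set $A\cup A'$ together with the vertices of a maximal matching in $G[B^*]$ is a vertex cover of size at most $t/2+5\kappa$. By (i), $|X|>t/2-\kappa$. Finally, $5\kappa=110Ck\le ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<t$, answer no. Compute a densest subgraph $H$, and answer yes if $\ad(H)>t-2$. Otherwise apply Lemma~\ref{lem:dense}. Unless it returns a core, the answer is yes, using Lemma~\ref{lem:clique}. Given a core, test conditions (i)--(iv) of Lemma~\ref{lem:cover}, and answer yes if one fails. If all hold, apply Lemma~\ref{lem:dp} with $s=90\kappa^5$. Since $\delta\ge ck^5\Lambda$, we have $s(1+\Lambda)\le\delta/10$. So by Lemmas~\ref{lem:extend} and~\ref{lem:small}, $G$ contains $T$ exactly when the minimum cost is at most $|A|$. The algorithm is deterministic, and all steps but the last take polynomial time.

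The embeddings in our proofs are built in deterministic polynomial time, with two exceptions. These are the uses of Theorem~\ref{thm:constructive}, and Lemma~\ref{lem:twins}, where a random edge and word give a copy of $T$ with probability at least $1/d$. Both take expected polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
By Observation~\ref{obs:densest}, each component of $G$ has average degree $\ad(G)$ and minimum degree at least $(t-k)/2$. If $(t-k)/2\ge ck^5t^{1-\alpha}$, apply Theorem~\ref{thm:main} to every component. Otherwise $t$ is bounded by a polynomial in $k$, and we use Proposition~\ref{prop:cc}.
\end{proof}

It remains to prove the lower bounds. Both reductions are from \textsc{Set Cover}: given a family $\mathcal F$ of subsets of $U$, do $r$ of its members cover $U$? This problem is NP-complete, and W[2]-hard parameterized by $r$~\cite{book}. Adding a new element together with its singleton set, and increasing $r$ by one, preserves the answer. We call this \emph{padding}.

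\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) By padding, assume $r\ge5\beta$. Put $q=r(r+1)\binom{10r}{r}$, $s=100qr|\mathcal F||U|$ and $n=t=r(s+1)$. The tree $T$ is a path on $r$ \emph{hubs} with $s$ leaves attached to each hub. The graph $G$ has three kinds of vertices.
\begin{itemize}
\item There are $r$ copies $V_1,\dots,V_r$ of $\mathcal F$.
\item For each $i\le r$ and each $r$-subset $J$ of $\{1,\dots,10r\}$, there are $r+1$ \emph{$(i,J)$-guards}.
\item The remaining \emph{bulk} vertices include $U$. They are split as evenly as possible into types $1,\dots,10r$.
\end{itemize}
All pairs are adjacent, with the following exceptions. An $(i,J)$-guard is not adjacent to other guards, to $V_j$ for $j\ne i$, or to bulk vertices with type in $J$. A copy of a set is not adjacent to the elements of $U$ outside the set.

There are at most $(q+1)n$ non-edges, so $t\le\ad(G)+k$ for $k=2q+3$, which depends only on $r$. Also $\delta(G)\ge0.8n$ and $\Lambda(T)\le3s+5\le4n/r$.

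Suppose $G$ contains $T$. Then the images of the hubs dominate $G$. If none of them lies in $V_i$, choose $J$ containing the types of all those in the bulk. Some $(i,J)$-guard is then undominated. So each $V_i$ contains exactly one image of a hub, and the corresponding sets cover $U$. Conversely, given a cover, place the $i$-th hub on the copy of the $i$-th set in $V_i$. Attach each guard and each element to an adjacent hub; there are at most $s$ of them. All other vertices are adjacent to all hubs and fill the remaining leaves.

\medskip
(b) Membership in NP is clear. By padding, assume that $r$ is large, $|U|\le2r$ and $r\le|\mathcal F|\le2r$. Let $F$ be the rooted tree whose root has $r$ children, each with $5r$ leaf children. Let $T$ consist of two copies of $F$ with an edge between the roots. Then $\Delta(T)^2\le4t$, and both color classes have $t/2$ vertices.

Define a graph $G'$ on $t/2$ vertices as follows. Its vertices are $w$, the members of $\mathcal F$ and $U$, and two further sets $B_1,B_2$ whose sizes differ by at most one. The neighborhood of $w$ is $\mathcal F\cup B_1$. All other pairs are adjacent, except that an element of $U$ is not adjacent to $B_1$ or to the sets that miss it. In a copy of $F$ rooted at $w$, which necessarily spans $G'$, every element is a leaf attached to a set containing it. Conversely, a cover by $r$ sets gives such a copy, since $|U|\le5r$ and all other vertices except $w$ are adjacent to all the chosen sets.

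Let $a=t/2-2$. Obtain $G$ from $G'$ and $K_{a,2a^2}$ by joining $w$ to one vertex $b$ of the larger side. Then $\mad(G)\ge2a-1=t-5$ and $\delta(G)\ge t/10$. A copy of $F$ in $G'$ rooted at $w$ extends to $T$ by a second copy rooted at $b$.

Conversely, a copy of $T$ lies neither in $G'$ nor in $K_{a,2a^2}$, so it uses the bridge $bw$. Suppose the bridge is not the edge between the roots. As $G'$ has only $t/2$ vertices, the part of $T$ in $G'$ is then a leaf, or a child of a root together with its leaves. This part contains just one vertex from the color class of the vertex at $w$. The other $t/2-1>a$ vertices of that class must lie in the smaller side of $K_{a,2a^2}$, which is impossible. So $G'$ contains $F$ rooted at $w$, and a cover exists.
\end{proof}

\end{document}
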